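\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}

\newcommand{\im}{\operatorname{im}}
\newcommand{\R}{\mathbb{R}}

\title{An elementary solution to the periodic square peg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two disjoint periodic curves inscribe a square, using only calculus and Brouwer's fixed point theorem. The square comes from almost critical points of an explicit function of finitely many points in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Toeplitz asked whether every Jordan curve passes through the corners of a square \cite{survey}, and symplectic methods have led to strong partial answers \cite{rect,floerpeg,asanoike}. Tao posed a periodic version of the question \cite{tao}, which Hugelmeyer settled using Lagrangian Floer homology \cite{hug}. Naseri Sadr \cite{trap,four} and Valerio \cite{valerio} have since obtained generalizations, also by Floer homology. Here we give an elementary proof of Hugelmeyer's theorem.

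\begin{thm}[Periodic Square Peg Problem]
Let $f,g:\R\to\R^2$ be continuous injections such that $f(t+1)=f(t)+(0,1)$ and $g(t+1)=g(t)+(0,1)$ for every $t$. If $\im(f)$ and $\im(g)$ are disjoint, then some nondegenerate square has two adjacent corners on $\im(f)$ and its other two corners on $\im(g)$.
\end{thm}

The earlier proofs smooth the curves, straighten them by a Hamiltonian isotopy, and then rely on the construction and invariance of Floer homology. We need none of these steps, and no Lagrangian intersection theorem. Instead we work with the regions on the far sides of the two curves, which already contain straight lines. Theorem 1 is a consequence of the following statement, in which periodicity plays no role.

\begin{thm}
Let $X,Y\subset\R^2$ be closed sets at distance $d>0$ from each other, each containing a straight line, and let $0<\varepsilon<d/7$. Then some square has two adjacent corners within $3\varepsilon$ of $\partial X$ and its other two corners within $3\varepsilon$ of $\partial Y$.
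\end{thm}

Our only topological tool is Brouwer's theorem, in this form:
\begin{equation}\tag{B}
\text{a continuous map $h:\R^m\to\R^m$ for which $u-h(u)$ is bounded has a zero.}
\end{equation}
Indeed, $u\mapsto u-h(u)$ sends a large closed ball into itself, and so has a fixed point.

Several ideas in the proof are borrowed, although no results from these sources are assumed. The quadratic form $Q$ below is a discrete counterpart of Tao's area identity for moving squares \cite[Lemma 3.5]{tao}, and of Hugelmeyer's use of a difference of two area forms. Discretizing a Hamiltonian action functional is the method of Chaperon \cite{chaperon}, following Conley and Zehnder \cite{cz}. Using Hamiltonians that vary sharply near a given hypersurface, and excluding constant orbits by their action, goes back to Viterbo \cite{viterbo} and to Hofer and Zehnder \cite{hz}. Lemma 1 is proved by the saddle point argument of Rabinowitz \cite{rab}. What we add is the particular function $Q+W$, in which the product form of $W$ keeps the square from collapsing.

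\section{The variational setup}

Let $X$, $Y$, $d$ and $\varepsilon$ be as in Theorem 2. The two lines are disjoint, hence parallel. The theorem is invariant under similarities, so we may assume that $X$ contains the line $y=0$ and $Y$ contains the line $y=1$.

Take a smooth function $F:\R^2\to[0,1]$ with bounded gradient which equals $1$ on $X$ and vanishes at all points farther than $\varepsilon$ from $X$. For instance, convolve the indicator function of the $\varepsilon/2$-neighborhood of $X$ with a smooth probability density supported in the disk of radius $\varepsilon/2$. If $\nabla F(p)\neq0$, then $0<F(p)<1$, so $p$ is within $\varepsilon$ of $\partial X$. Choose $G$ in the same way for $Y$, and fix an integer $n\geq2$ such that $|\nabla F|,|\nabla G|\leq n\varepsilon$ everywhere.

A \emph{configuration} is a point $(p,p')\in\R^{4n}$, regarded as a list of points $p_k=(x_k,y_k)$ and $p'_k=(x'_k,y'_k)$ of the plane, where $1\leq k\leq n$. Write
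\[
a=y'_n-y_n,\qquad b=x_1-x'_1,\qquad S(p)=\sum_{k=1}^{n-1}y_k(x_{k+1}-x_k)+y_n(x_1-x_n).
\]
Note that $S(p)=0$ if the $x_k$ are all equal, or if the $y_k$ are all equal. We will study the function $A=Q+W$ on $\R^{4n}$, where
\[
Q=S(p)-S(p')-\frac{a^2+b^2}{2},\qquad
W=\Big(\frac1n\sum_{k=1}^nF(p_k)\Big)\Big(\frac1n\sum_{k=1}^nG(p'_k)\Big).
\]
Here $Q$ is a quadratic form, and $0\leq W\leq1$.

Every configuration determines a square. Set
\[
x_{n+1}=x_1+a,\qquad y_0=y_n-b,\qquad x'_{n+1}=x'_1+a,\qquad y'_0=y'_n-b,
\]
and form two chains of points $z_k=(x_{k+1},y_k)$ and $z'_k=(x'_{k+1},y'_k)$, where $0\leq k\leq n$. Then
\[
z_n-z_0=z'_n-z'_0=(a,b)\qquad\text{and}\qquad z'_0-z_0=(-b,a),
\]
so $z_0,z_n,z'_n,z'_0$ are the consecutive corners of a possibly degenerate square.

The gradient of $Q$ records the steps of the two chains. For every $1\leq k\leq n$ we have
\[
\frac{\partial Q}{\partial x_k}=y_{k-1}-y_k,\qquad \frac{\partial Q}{\partial y_k}=x_{k+1}-x_k,
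\]
where the term $-(a^2+b^2)/2$ supplies the $-b$ in $y_0$ and the $+a$ in $x_{n+1}$. The same formulas hold for the primed variables, with the signs of the right-hand sides reversed. Hence $|z_k-z_{k-1}|=|\nabla_{p_k}Q|$ and $|z'_k-z'_{k-1}|=|\nabla_{p'_k}Q|$.

Call a configuration \emph{good} if it satisfies $W>0$ and $|\nabla A|\leq\varepsilon/n$. We claim that the square of a good configuration is as required in Theorem 2. Since $Q=A-W$ and $|\nabla_{p_k}W|\leq|\nabla F(p_k)|/n$, a good configuration has
\[
|z_k-z_{k-1}|\leq\frac{\varepsilon}{n}+\frac{|\nabla F(p_k)|}{n}.
\]
Also, $p_k$ is within $|z_k-z_{k-1}|$ of both $z_{k-1}$ and $z_k$, because it shares its first coordinate with $z_{k-1}$ and its second with $z_k$. There are two cases.
\begin{enumerate}
\item[(i)] \emph{Some $\nabla F(p_k)$ is nonzero.} For the first such $k$,
\[
|z_0-p_k|\leq\sum_{j=1}^k|z_j-z_{j-1}|\leq\varepsilon+\frac{|\nabla F(p_k)|}{n}\leq2\varepsilon.
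\]
Likewise $|z_n-p_k|\leq2\varepsilon$ for the last such $k$. So $z_0$ and $z_n$ are both within $3\varepsilon$ of $\partial X$.
\item[(ii)] \emph{Every $\nabla F(p_k)$ is zero.} Then the steps have total length at most $\varepsilon$, so $z_n$ and all the $p_k$ are within $\varepsilon$ of $z_0$. Since $W>0$, some $F(p_k)$ is positive. So $z_0$ is within $2\varepsilon$ of $X$.
\end{enumerate}
In both cases $z_0$ is within $3\varepsilon$ of $X$. The same two cases apply to the primed chain, with $G$ and $Y$ in place of $F$ and $X$, so $z'_0$ is within $3\varepsilon$ of $Y$. The side length of the square is therefore
\[
|z_n-z_0|=|z'_n-z'_0|=|z'_0-z_0|\geq d-6\varepsilon>\varepsilon.
\]
This excludes case (ii) for both chains. Both are thus in case (i), which proves the claim. The next lemma now finishes the proof of Theorem 2.

\begin{lem}
A good configuration exists.
\end{lem}

\begin{proof}
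Suppose not. We first check that $|\nabla A|$ has a positive lower bound on the set $\{A\geq1/2\}$. Where $W>0$, we have $|\nabla A|>\varepsilon/n$ by assumption. Where $W=0$, the function $W$ is at a minimum, so $\nabla W=0$ and
\[
1/2\leq A=Q\leq C|\nabla Q|^2=C|\nabla A|^2.
\]
Here $C>0$ depends only on $Q$. Such a constant exists because, in suitable orthonormal coordinates, $Q=\sum c_jv_j^2$ and $|\nabla Q|^2=4\sum c_j^2v_j^2$.

Let $\phi_t$ be the flow of the smooth vector field $\nabla A/\sqrt{1+|\nabla A|^2}$. Its speed is less than $1$, so it exists for all time. Along the flow, $A$ increases at the rate $|\nabla A|^2/\sqrt{1+|\nabla A|^2}$, which has a positive lower bound on $\{A\geq1/2\}$. We can therefore fix $T>0$ such that
\begin{equation}\label{push}
\phi_T\big(\{A\geq1/2\}\big)\subset\{A>1\}.
\end{equation}

For $u\in\R^{2n-2}$, let $e(u)$ be the configuration with
\[
y_k=0\text{ and }y'_k=1\text{ for all }k,\qquad x_1=x'_1=0,\qquad (x_2,\dots,x_n,x'_2,\dots,x'_n)=u.
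\]
It has $S(p)=S(p')=0$, $a=1$, $b=0$ and $W=1$, so $A(e(u))=1/2$. Define a linear map $\pi:\R^{4n}\to\R^{2n-2}$ by
\[
\pi(p,p')=(x_2-x_1,\dots,x_n-x_1,\ x'_2-x'_1,\dots,x'_n-x'_1).
\]
Since $\pi(e(u))=u$ and $\phi_T$ moves each point by at most $T$, the difference $u-\pi(\phi_T(e(u)))$ is bounded. By (B), some $\phi_T(e(u))$ lies in the kernel of $\pi$. On that kernel $S(p)=S(p')=0$, so $A\leq W\leq1$. This contradicts \eqref{push}.
\end{proof}

\section{Deducing the periodic result}

We now apply Theorem 2 to the regions to the left and right of the two curves, and pass to a limit as in \cite{hug}.

\begin{proof}[Proof of Theorem 1]
By periodicity and compactness, $\im(f)$ and $\im(g)$ are closed, are a positive distance apart, and lie in a strip $|x|<\lambda$. Let $L=\{x\leq-\lambda\}$ and $R=\{x\geq\lambda\}$.

Every path from $L$ to $R$ meets both curves. This is a familiar consequence of Brouwer's theorem (compare \cite{maehara}). Prolong the path by horizontal rays in $L$ and $R$ to get $\gamma:\R\to\R^2$ with $\gamma(s)-(s,0)$ bounded. Then $(s,t)\mapsto\gamma(s)-f(-t)$ has a zero by (B), and likewise for $g$. In particular, $L$ and $R$ lie in different components of the complement of either curve.

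Among the points where the curves meet the $x$-axis, we may assume that the leftmost is on $\im(f)$. The rightmost is then on $\im(g)$, as otherwise we could travel from $L$ to $R$ along the axis and $\im(f)$ without meeting $\im(g)$. Let $X$ be the closure of the component of $\R^2\setminus\im(f)$ containing $L$, and let $Y$ be the closure of the component of $\R^2\setminus\im(g)$ containing $R$. Both sets contain straight lines, and we have $\partial X\subset\im(f)$ and $\partial Y\subset\im(g)$.

A segment of the axis joins $\im(g)$ to $R$ without meeting $\im(f)$, so $\im(g)$ misses $X$. The connected set $X$ therefore lies in the component of $\R^2\setminus\im(g)$ containing $L$, and so it misses $Y$. Any segment from $X$ to $Y$ must then meet both $\partial X$ and $\partial Y$, so $X$ and $Y$ are a positive distance apart.

Apply Theorem 2 along a sequence $\varepsilon\to0$. The resulting squares lie in a fixed vertical strip, so their side lengths are bounded. After translating each by an integer multiple of $(0,1)$, we may assume that they all lie in one bounded set. A subsequence converges to a square with two adjacent corners on $\im(f)$ and the other two on $\im(g)$. This square is nondegenerate because the two curves are disjoint.
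\end{proof}

\end{document}
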